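\documentclass{llncs}
\usepackage{amsmath,amssymb}
\begin{document}
\pagestyle{headings}

\title{On Intractable Pivoting Rules\\ and Backtracking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Adler, Papadimitriou and Rubinstein that, for some simplex pivoting rule, deciding whether a given basis is visited is PSPACE-complete. The bases are numbered in binary, and the rule has two instructions: at certain numbers it complements a suffix, and at all others it adds one. This suffices to evaluate quantified Boolean formulas by backtracking. On a Klee-Minty cube, the same two instructions also increase the objective at every pivot.
\end{abstract}

\section{Introduction}

Klee and Minty \cite{KM} showed in 1972 that the simplex method can follow an exponentially long path. Four decades later, Adler, Papadimitriou and Rubinstein \cite{APR} asked how hard such a path is to {\em predict}. They called a pivoting rule {\em intractable} when it is PSPACE-complete to decide whether the rule visits a given basis, and their main theorem says that an intractable rule exists.

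Their proof simulates a space-bounded machine. The machine is first turned into a circuit that changes a single bit of its input per iteration, by an encoding that is sketched in \cite{APR}. The circuit is then iterated on half of the coordinates of a Klee-Minty cube. The other half holds a Gray code counter, which is advanced whenever the edge needed by the circuit points the wrong way, and which also ends simulations that loop.

Related results are known for Dantzig's rule. Disser and Skutella \cite{DS} showed that it implicitly solves every problem in NP, and Fearnley and Savani \cite{FS} proved that it is PSPACE-complete to tell whether it ever brings a given variable into the basis. The latter result has since been transferred to Wolfe's method \cite{DM}. Its proof also iterates a circuit under the control of a clock. Because the rule is prescribed, both must be built into the linear program, and the argument is much longer.

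{\em In this paper we prove the theorem of \cite{APR} with no machine, no iterated circuit and no separate clock.} We start from the familiar backtracking evaluation of a quantified Boolean formula, which is the two-valued case of alpha-beta pruning \cite{KnM}. Its entire state is the current assignment, and this assignment, read as a binary number, only increases. Backtracking therefore comes with its own potential function. The one obstacle is that a backtracking step is not a pivot. We overcome it by writing a $0$ after each bit of the assignment: a step then consists of one pivot at such a $0$, followed by ordinary counting.

Section 3 contains the whole proof, and its linear program is the unit cube. The construction in \cite{APR} has a further feature, not required by the theorem: on the hard instances, the potential function is the objective. In Section 4 we recover this feature by running the same instructions on the integral Klee-Minty cube of Kitahara and Mizuno \cite{KiM}.

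Several other ingredients are borrowed. From \cite{APR} we keep the plan of using one fixed cube per dimension and leaving the computation to the rule. Viewing pivots as complementations of suffixes is the combinatorial model of the Klee-Minty cube used by G\"artner, Henk and Ziegler \cite{GHZ}. Quantified formulas have also been used to prove hardness for unique sink orientations of cubes \cite{GT,BW}; there the formula determines an abstract orientation, whereas here the cube does not depend on the formula.

\section{Definitions}

We use the framework of \cite{APR}. A linear program asks for the maximum of $c^Ty$ over $Ay=b$, $y\ge 0$, where $A$ has full row rank. A {\em basis} $B$ is a set of columns of $A$ forming a nonsingular square matrix, and it is {\em feasible} if $B^{-1}b\ge0$. {\em Adjacent} bases share all columns but one. As in \cite{APR}, programs are assumed {\em non-degenerate}, meaning that distinct bases have distinct basic solutions; we verify this for the programs we use. A basis is {\em terminal} if it gives one of the usual certificates:
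\begin{itemize}
\item optimality: $B^{-1}b\ge 0$ and $c^T-c_B^TB^{-1}A\le 0$;
\item unboundedness: $B^{-1}A_j\le 0$ and $c_j-c_B^TB^{-1}A_j>0$ for some $j$;
\item infeasibility: $(B^{-1})_iA\ge 0$ and $(B^{-1})_ib<0$ for some $i$.
\end{itemize}
In a feasible and bounded program only the first kind occurs.

\begin{definition}
A {\em pivoting rule} is a strongly polynomial algorithm that assigns to each linear program an initial basis, and to each of its non-terminal bases an adjacent basis, in such a way that some potential function on the bases strictly increases at every pivot. Its {\em path} is the sequence of bases leading from the initial basis to a terminal one.
\end{definition}

The time bound applies to a single call: it takes polynomial time, and its number of arithmetic operations is polynomial in the dimensions of $A$. Note that a potential function exists whenever the rule terminates from every basis, namely minus the number of remaining pivots.

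Like \cite{APR}, we need a default rule for the programs that play no part in the reduction, and any rule will do. To be specific we take the least-index criss-cross rule. It chooses each pivot from the signs in the current tableau, and it reaches a terminal basis from every basis of every program \cite{Te,FT}. The tableau and an initial basis are found by Gaussian elimination, which is strongly polynomial \cite{Ed}.

\begin{definition}
The {\em path problem} of a pivoting rule asks whether a given basis of a given linear program lies on the rule's path. The rule is {\em intractable} if this problem is PSPACE-complete.
\end{definition}

Every path problem is in PSPACE, since we can follow the path while storing only the current basis. So only hardness needs proof.

\section{An Intractable Pivoting Rule}

\begin{theorem}[\cite{APR}]\label{thm:main}
Some pivoting rule is intractable.
\end{theorem}

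We read bit strings as binary numbers, most significant bit first. To {\em flip} a string at a position is to complement that bit and all bits to its right. Flipping at a $0$ increases the number, and flipping at the last $0$ adds one.

Our linear program is the unit cube $U_d$:
\[
\max\ y_1-y_2-\dots-y_d\quad\text{subject to}\quad y_i+s_i=1,\quad y_i,s_i\ge0\quad(i=1,\dots,d).
\]

\begin{lemma}\label{lem:cube}
$U_d$ is non-degenerate. Its bases can be named by the strings in $\{0,1\}^d$, through a bijection computable in polynomial time in both directions, so that every flip leads to an adjacent basis and $1^d$ is the only terminal basis.
\end{lemma}

\begin{proof}
A basis contains exactly one of $y_i,s_i$ for each $i$. So the bases correspond one-to-one to the vertices $y\in\{0,1\}^d$, and the only terminal basis is the optimum $y=10^{d-1}$. Name $y$ by the string $t$ with $t_i=y_1\oplus\dots\oplus y_i$ (its rank in the Gray code). Flipping $t$ at position $i$ changes $y_i$ alone, and the optimum is named $1^d$. \qed
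\end{proof}

Next comes the problem we reduce from. Encode Boolean formulas as bit strings, with subscripts in unary, so that a formula $w$ of length $n$ has its variables among $x_1,\dots,x_n$. The formula defines a game in which two players, $\exists$ and $\forall$, take turns choosing the bits $x_1,\dots,x_n$, with $\exists$ moving first. A {\em position} is a string of at most $n$ moves, and a {\em play} is a position of length $n$. The {\em loser} of a play is $\forall$ if the play satisfies $w$, and $\exists$ otherwise. The loser of a position is the player who loses from it under optimal play.

Deciding whether $\exists$ wins this game, that is, whether $\exists x_1\forall x_2\exists x_3\cdots\, w$ is true, is the standard PSPACE-complete problem {\sc qbf} \cite{SM}. Quantifiers over absent variables are harmless, so after adding $2$ to every subscript we may assume that an instance has $n\ge 3$ and mentions neither $x_1$ nor $x_2$.

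The {\em code} of a position $u=u_1\cdots u_k$ in the game $w$ is the string of length $3n$
\[
[u]\;=\;w\ \ u_10\ \ u_20\ \cdots\ u_k0\ \ 0^{2(n-k)}.
\]
We leave $w$ out of the notation. Observe that $[u]=[u0]$ when $k<n$.

We can now define the rule $R$. On the cubes $U_{3n}$ it starts at $0^{3n}$ and proceeds as below. On all other programs it is the default rule.

\medskip
\noindent{\bf Pivoting Rule $R$ on basis $t\ne 1^{3n}$}:
\begin{enumerate}
\item Suppose that the first $n$ bits of $t$ form a formula, that $t=[x]$ for a play $x$ of its game, and that the loser of $x$ chose $0$ at least once. Let $x_j$ be the loser's last $0$. Flip $t$ at the $0$ written immediately after $x_j$.
\item In every other case, add one to $t$.
\end{enumerate}

Both steps flip at a $0$, so they lead to an adjacent basis and increase the potential $t$. Recognizing $U_{3n}$ takes a comparison of entries, and a step takes a number of bit operations polynomial in $n$, because it evaluates at most one formula on one assignment. Hence $R$ is a pivoting rule.

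The effect of Step 1 is that the loser takes back the move $x_j=0$ and tries $1$ instead:

\begin{lemma}\label{lem:back}
If Step 1 applies at $[x]$ with index $j$, then $R$ goes on to reach $[x_1\cdots x_{j-1}1]$.
\end{lemma}

\begin{proof}
Let $p=w\,x_10\cdots x_{j-1}0$. Step 1 turns the prefix $p\,00$ into $p\,01$. No string with prefix $p\,01$ is a code or is terminal. So $R$ keeps adding one until it has passed all these strings, and arrives at $p\,10\,0\cdots0=[x_1\cdots x_{j-1}1]$. \qed
\end{proof}

Taking back moves in this way solves the game:

\begin{lemma}\label{lem:game}
Let $u$ be a position. From $[u]$, the rule $R$ reaches (in zero or more pivots) the code of a play $x$ extending $u$ such that $x$ and $u$ have the same loser, and all moves of this loser after $u$ are $1$.
\end{lemma}

\begin{proof}
We use induction on $n-|u|$. If $u$ is a play, take $x=u$. Otherwise let $P$ be the player to move. Since $[u]=[u0]$, the rule reaches $[x]$ for a play $x$ that has the stated properties with respect to $u0$.

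If $P$ wins $u0$, then $P$ also wins $u$, and the same $x$ works for $u$.

If $P$ loses $u0$, then $u$ and $u1$ have the same loser. Moreover $P$ loses $x$, and the last $0$ chosen by $P$ in $x$ is move $|u|+1$. By Lemma \ref{lem:back} the rule goes on to $[u1]$, and the play given by the induction hypothesis for $u1$ works for $u$. \qed
\end{proof}

The reduction maps an instance $w$ of {\sc qbf}, of length $n$, to the program $U_{3n}$ and the basis
\[
\hat B=[01]=w\,00\,10\,0\cdots0 .
\]
The path of $R$ increases from $0^{3n}$ to $1^{3n}$, and it changes the first $n$ bits only by adding one. It therefore passes through $w0^{2n}=[00]$. From there it reaches $[x]$, where $x$ is the play given by Lemma \ref{lem:game} for $u=00$. As $w$ does not mention $x_1$ or $x_2$, the loser of $x$ is the loser of the game. This player chose $0$ exactly once, at move $1$ or move $2$.
\begin{itemize}
\item If $\forall$ loses, Step 1 applies with $j=2$, and the path reaches $\hat B$ by Lemma \ref{lem:back}.
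\item If $\exists$ loses, Step 1 applies with $j=1$. The path jumps from $w\,00\,00\cdots$ to $w\,01\cdots$, and so it skips $\hat B$, which lies strictly between the two.
\end{itemize}
Thus $\hat B$ is on the path if and only if $\exists$ wins, and Theorem \ref{thm:main} is proved. \qed

\section{A Monotone Pivoting Rule}

The rule $R$ may decrease the objective of $U_{3n}$, as the definition permits. Call a pivoting rule {\em monotone} if it takes every non-terminal feasible basis to a feasible basis of larger objective value.

\begin{theorem}\label{thm:mono}
Some monotone pivoting rule is intractable. Its path problem is PSPACE-hard already on a fixed family of Klee-Minty cubes, on which it starts at a feasible basis.
\end{theorem}

All we need is a cube in which the name of a vertex is its objective value. The following program $K_d$, from \cite{KiM}, is such a cube. Write $z_i$ for $y_1+\dots+y_i$, with $z_0=0$:
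\[
\max\ z_d\quad\text{subject to}\quad 2z_{i-1}+y_i+s_i=2^i-1,\quad y_i,s_i\ge 0\quad(i=1,\dots,d).
\]

\begin{lemma}\label{lem:km}
$K_d$ is non-degenerate, and naming each feasible basis by its objective value in binary gives a bijection between the feasible bases and $\{0,1\}^d$ with the properties in Lemma \ref{lem:cube}.
\end{lemma}

\begin{proof}
Given a solution of the equations, say that $i$ is {\em in range} if $0\le z_i\le 2^i-1$. Index $0$ always is. If $y_i=0$ then $z_i=z_{i-1}$, and if $s_i=0$ then $z_i=2^i-1-z_{i-1}$. Together with equation $i$, this gives:
\begin{quote}
$(*)$ If $i-1$ is in range, then $y_i+s_i\ge1$. If moreover $y_is_i=0$, then $i$ is in range.
\end{quote}
In a feasible solution every index is in range. So a feasible basis contains at least one variable of each pair $y_i,s_i$, and hence exactly one. Conversely, any such choice gives a triangular matrix with unit diagonal, and by $(*)$ all the chosen variables are positive.

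For such a basis, write $z_i$ with $i$ bits. If $s_i$ is chosen, $z_i$ is $0$ followed by $z_{i-1}$. If $y_i$ is chosen, $z_i$ is $1$ followed by the complement of $z_{i-1}$. This recursion is a bijection between the choices and the strings $z_d$, and it can be run in either direction. Changing the $i$-th choice complements $z_i$, and therefore complements exactly the last $i$ bits of $z_d$. So flips lead to adjacent bases. The program is feasible and bounded, and a basis with positive basic variables gives the optimality certificate exactly when its solution is optimal. So $1^d$ is the only terminal basis.

For non-degeneracy, consider any solution of the equations. Call $i$ {\em empty} if $y_i=s_i=0$. Then $z_i=(2^i-1)/2$, so $i$ is in range. By $(*)$, an index with both variables nonzero must occur before the first empty index, and also between any two empty indices. Hence at least $d$ variables are nonzero, and every basic solution determines its basis. \qed
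\end{proof}

Now define $R'$ as follows. On $K_{3n}$ it starts at $0^{3n}$ and uses Steps 1 and 2 at feasible bases. On other programs it starts at the default initial basis and uses Bland's rule \cite{Bl} at feasible bases. At infeasible bases it always uses the default rule.

By Lemma \ref{lem:km} and non-degeneracy, $R'$ is monotone. The default rule makes only finitely many pivots before a feasible or terminal basis is met, so $R'$ terminates from every basis and is a pivoting rule. Its path on $K_{3n}$ is the same sequence of strings as the path of $R$ on $U_{3n}$. The reduction of Section 3 therefore applies unchanged, which proves Theorem \ref{thm:mono}. \qed

\section{Discussion}

A general space-bounded computation rewrites its memory freely, and a pivoting rule that imitates it needs a counter to guarantee progress. In backtracking the memory is itself the counter, which is why one number serves here as basis, state and potential at once.

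Our rules, like that of \cite{APR}, are artificial, and we do not reprove the results of \cite{FS} on Dantzig's rule. Still, $R'$ is close to a classical rule. Order the variables of $K_{3n}$ as $y_1,s_1,y_2,s_2,\dots$. The improving pivots are the flips at a $0$, and the last $0$ corresponds to the least index, so Step 2 is exactly Bland's rule. That rule visits all $8^n$ vertices, which makes its path on these cubes trivial to predict. Changing its choice at no more than $4^n$ of them makes prediction PSPACE-complete.

\end{document}
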